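# Log-gases are Pfaffian only for β = 1, 2, 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** The β-ensembles are determinantal for β = 2 and Pfaffian for β = 1, 4. It is commonly asserted that no other value of β has such a structure. We prove this for arbitrary complex kernels, without regularity or self-adjointness assumptions. The result covers log-gases with at least three particles and the Sine$_\beta$ and Airy$_\beta$ processes. For the two-dimensional Coulomb gas and its infinite-volume limits, we prove that only β = 2 is determinantal or Pfaffian.

## 1. Introduction

Let $E$ be $\mathbb R$ or $\mathbb C$, let $\beta>0$, and put $\Delta(x)=\prod_{i<k}(x_k-x_i)$. The $N$-particle *log-gas* with weight $\omega\ge0$ has density proportional to
$$|\Delta(x)|^\beta\prod_{i=1}^N\omega(x_i),\qquad\text{where }\ 0<\int_E(1+|x|)^{\beta(N-1)}\omega(x)\,dx<\infty .$$

A point process with correlation functions $\rho_k$ is *determinantal* if $\rho_k=\det[K(x_i,x_j)]$ almost everywhere, for all $k$ and some $K:E^2\to\mathbb C$. It is *Pfaffian* if $\rho_k=\operatorname{Pf}[K(x_i,x_j)]$ almost everywhere, for all $k$ and some $K:E^2\to M_2(\mathbb C)$ with $K(x,y)^{T}=-K(y,x)$. We assume nothing else about $K$. Every determinantal process is Pfaffian.

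### Previous results

On the line, log-gases and their bulk and edge limits are determinantal for β = 2 and Pfaffian for β = 1, 4. This goes back to Gaudin, Mehta and Dyson; see [Dy, AGZ, Fo]. In the plane, the gas is determinantal for β = 2, by Ginibre [Gi].

The converse is folklore. It is stated without proof in [QV, §1.2], for example, and to my knowledge it has not been proved. The strongest results for other β give formulas of different kinds:

- Forrester found multiple-integral formulas for even β [Fo, Ch. 13].
- Sinclair and Wells found hyperpfaffian formulas when β is an even square [SW].
- Qu and Valkó [QV] found the pair correlation of the Sine$_\beta$ process of [VV]. Assiotis and Najnudel [AN] then found all its correlation functions.

These formulas do not decide whether a Pfaffian kernel exists. The elementary obstruction $\rho_2(x,y)\le\rho_1(x)\rho_1(y)$ needs a self-adjoint kernel. A general kernel can match any pair $(\rho_1,\rho_2)$.

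### New results

**Definition.** A point process on $E$ has *repulsion exponent* β if there are a measurable $\omega\geq 0$ and a density point $x_0$ of $\{\omega>0\}$ with the following property. For every $k$,
$$\rho_k(x)=|\Delta(x)|^\beta\,h_k(x)\prod_{i=1}^k\omega(x_i)\quad\text{a.e. near }(x_0,\dots,x_0),\tag{1}$$
where $h_k$ is bounded near that point, and $h_3$ is continuous and nonzero at $(x_0,x_0,x_0)$.

**Theorem 1.** *Let a point process on $E$ have repulsion exponent $\beta>0$.*

*(a) If it is Pfaffian and $E=\mathbb R$, then $\beta\in\{1,2,4\}$.*

*(b) If it is Pfaffian and $E=\mathbb C$, then $\beta=2$.*

*(c) If it is determinantal, then $\beta=2$.*

**Theorem 2.** *The following processes have repulsion exponent β, so Theorem 1 applies to them:*

*(i) every log-gas on $\mathbb R$ or $\mathbb C$ with $N\ge3$;*

*(ii) the Sine$_\beta$ and Airy$_\beta$ processes;*

*(iii) every subsequential limit, as $N\to\infty$, of the planar gas with weight $e^{-\beta|z|^2/2}$.*

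Together with the classical results, this determines exactly when these processes are Pfaffian or determinantal. Case (i) includes the Laughlin states and, by stereographic projection, the circular ensembles.

The bound $N\ge3$ is sharp. For $N=2$ and Gaussian weight, the density is a determinant times a Pfaffian, since $|x-y|^\beta=(y-x)\cdot\frac{|x-y|^\beta}{y-x}$. The process is then Pfaffian for every β by [Ra].

### Method

The starting idea comes from Abreu's proof [Ab] that the Peres–Virág function is essentially the only Gaussian analytic function whose zeros are Hermitian determinantal. He compares the vanishing of the two- and three-point functions at a collision with what a kernel allows. This forces an analytic structure on the kernel, and a second comparison near the diagonal determines the remaining parameter.

We follow this plan with β as the parameter. A three-point collision produces an explicit cubic polynomial (§2). Abreu controls his kernel through positivity, which is not available here. We replace it by a compactness theorem (§3), which shows that the cubic comes from a pure spinor (§4). We then pass to holomorphic data and read off β from orders of vanishing on the diagonal (§5). Section 6 treats determinantal kernels, and §7 proves Theorem 2.

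## 2. The collision limit

We use Dyson's self-dual formalism [Dy]. For $A\in M_2(\mathbb C)$, let $\bar A=(\operatorname{tr}A)I-A$ be the adjugate. Thus $\overline{AB}=\bar B\bar A$ and $A\bar A=(\det A)I$. For vectors in $\mathbb C^2$ write $[u,v]=\det(u,v)$, so that $[Au,v]=[u,\bar Av]$.

An $n\times n$ matrix $L$ of $2\times2$ blocks is *self-dual* if $L_{ba}=\bar L_{ab}$. Equivalently, $\mathbb JL$ is antisymmetric, where $\mathbb J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Put
$$Z_L(t)=\sum_{S\subset\{1,\dots,n\}}\operatorname{Pf}\big((\mathbb JL)_S\big)\prod_{a\in S}t_a .$$
We identify $t$ with the block diagonal matrix with blocks $t_aI$. Then $Z_L(t)^2=\det(1+tL)$.

If $Z_L(t)\ne0$, the matrix $L^t:=L(1+tL)^{-1}$ is self-dual, and
$$Z_{L^t}(s)=Z_L(t+s)/Z_L(t).\tag{2}$$
Indeed, both sides equal 1 at $s=0$, and their squares agree because $(1+sL^t)(1+tL)=1+(t+s)L$.

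Let $\mathcal P_n$ be the closure of the set of polynomials $cZ_L$ with $c\in\mathbb C$. This set was studied by Borodin and Rains [BR]. It is the closure of the image of a polynomial map, so it is Zariski closed. It is invariant under rescaling the variables.

For distinct $x_1,\dots,x_n\in E$, define
$$w_{ik}=|x_i-x_k|^\beta,\qquad W_x(t)=\sum_{i<j<k}w_{ij}w_{jk}w_{ik}\,t_it_jt_k .$$

**Lemma 2.1.** *If a Pfaffian process has repulsion exponent β, then $W_x\in\mathcal P_n$ for all $n$ and $x$. If the process is determinantal, then $W_x$ is a limit of polynomials $c\det(1+tK)$ with $K\in M_n(\mathbb C)$.*

*Proof.* Since $x_0$ is a density point, we can choose $y_i=x_0+\varepsilon x_i^\varepsilon$ with $x^\varepsilon\to x$ as $\varepsilon\to0$, and with $\omega(y_i)>0$. We can also require that (1) and the kernel formula hold at every subtuple $y_S$.

Put $q=\varepsilon^\beta$. Then $\mathcal P_n$ contains
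$$q^{9/2}\sum_S\rho_{|S|}(y_S)\prod_{i\in S}\frac{q^{-5/2}t_i}{\omega(y_i)}=\sum_Sq^{(|S|-3)^2/2}\,|\Delta(x^\varepsilon_S)|^\beta\,h_{|S|}(y_S)\prod_{i\in S}t_i .$$
This tends to $h_3(x_0,x_0,x_0)W_x$. The determinantal case is identical. ∎

Call the pairs $(\mathbb R,1),(\mathbb R,2),(\mathbb R,4),(\mathbb C,2)$ *classical*. Parts (a) and (b) of Theorem 1 follow from the next statement, which is proved in §§3–5.

**Theorem 3.** *If $W_x\in\mathcal P_n$ for all $n$ and all distinct $x_1,\dots,x_n\in E$, then $(E,\beta)$ is classical.*

**Reduction to rational β.** Suppose β is irrational. Consider the functions $w_{ik}=(x_k-x_i)^\beta$, $i<k$, on real configurations $x_1<\dots<x_n$. Analytic continuation along a generator of the pure braid group multiplies one $w_{ik}$ by $e^{2\pi i\beta}$ and fixes the others. Distinct monomials in the $w_{ik}$ therefore transform by distinct characters, so the $w_{ik}$ are algebraically independent.

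Since $\mathcal P_n$ is Zariski closed, it then contains the cubic for every array $(w_{ik})$. In particular, the hypothesis of Theorem 3 holds for $(\mathbb R,3)$. So it suffices to prove Theorem 3 for rational β.

## 3. A compactness theorem

The set of principal-minor vectors of ordinary matrices is closed [LS]. We need a substitute for this fact in the Pfaffian setting.

For self-dual $Q$, put $\kappa_S=\partial_S\log Z_Q(0)$ and
$$T(ab|cd)=\operatorname{tr}(Q_{ac}Q_{cb}Q_{bd}Q_{da}).$$
This trace depends only on the pairing $\{\{a,b\},\{c,d\}\}$. Expanding $\log Z_Q(t)=\frac12\operatorname{tr}\log(1+tQ)$ gives, for distinct indices,
$$\begin{gathered}\kappa_{ab}=-\det Q_{ab},\qquad \kappa_{abc}=\operatorname{tr}(Q_{ab}Q_{bc}Q_{ca}),\\ \kappa_{abcd}=-T(ab|cd)-T(ac|bd)-T(ad|bc).\end{gathered}\tag{3}$$

In this section $Q$ is a *sequence* of self-dual matrices on a finite ordered index set $J$, and $Z_Q$ converges to a polynomial $Z$. Hence every $\kappa_S$ converges. We suppress the sequence index and pass to subsequences freely. We use two conditions on the limits.

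**(N1)** $\lim\kappa_{ab}\neq0$ for all $a\ne b$.

**(N2)** For all $i_1<\dots<i_5<j<k<l$,
$$\lim\det\big[\kappa_{ij},\ \kappa_{ijk},\ \kappa_{ik},\ \kappa_{ijl},\ \kappa_{il}\big]_{i=i_1,\dots,i_5}\ne0 .$$

**Proposition 3.1.** *If (N1) holds and all $T(ab|cd)$ are bounded, then $Z=Z_{Q_\infty}$ for some self-dual matrix $Q_\infty$.*

**Proposition 3.2.** *Assume (N1), (N2) and $|J|\ge12$. Suppose that each $T(ab|cd)$ either is bounded or tends to infinity, and that the alternative depends only on the relative order of $a,b,c,d$. Then all $T(ab|cd)$ are bounded.*

### 3.1. Sequences of 2×2 matrices

Call a sequence in $M_2(\mathbb C)$ *tame* if its trace and determinant are bounded. Call tame sequences $A,B$ *linked* if $\operatorname{tr}(AB)$ is bounded. Replacing $B$ by $\bar B$, or by its traceless part, does not affect linkage.

Part (b) of the next lemma is a version of Serre's fixed point lemma for trees [Se].

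**Lemma 3.3.** *Consider tame sequences.*

*(a) The bounded sequences linked to a given $H$ are closed under multiplication.*

*(b) Finitely many pairwise linked sequences can be conjugated simultaneously to bounded sequences.*

*(c) If each of $A,A'$ is linked to each of $B,B'$, then $\operatorname{tr}(AA')$ and $\operatorname{tr}(BB')$ do not both tend to infinity.*

*Proof.* After a unitary conjugation, $H$ is upper triangular with bounded diagonal. Put $\lambda=H_{12}$. A bounded $A$ is linked to $H$ exactly when $\lambda A_{21}$ is bounded. This proves (a).

Conjugation by $\operatorname{diag}(\max(1,|\lambda|)^{-1},1)$ makes $H$ bounded and keeps every such $A$ bounded. This proves (b) by induction.

For (c), the four traceless parts lie in a three-dimensional space. So their Gram determinant for the trace form vanishes. Let $x,y$ be the entries belonging to $(A,A')$ and $(B,B')$; all other entries are bounded. If $x,y\to\infty$, the determinant would be $x^2y^2(1+o(1))$, a contradiction. ∎

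Assume (N1) and fix a base index $j$. For distinct $a,b\ne j$ put
$$n_a=\det Q_{aj},\qquad G_{ab}=\frac{Q_{ja}Q_{ab}Q_{bj}}{n_an_b}.$$
The $n_a$ have nonzero limits, $G_{ba}=\bar G_{ab}$, and
$$\operatorname{tr}G_{ab}=\frac{\kappa_{jab}}{n_an_b},\qquad\det G_{ab}=\frac{-\kappa_{ab}}{n_an_b},\qquad\operatorname{tr}(G_{ab}G_{bc})=\frac{T(jb|ac)}{n_an_bn_c}.\tag{4}$$
In particular the $G_{ab}$ are tame. By (3), the following two sequences are bounded:
$$\operatorname{tr}(G_{ab}G_{bc}G_{ca}),\qquad \operatorname{tr}(G_{ab}G_{bc})+\operatorname{tr}(G_{bc}G_{ca})+\operatorname{tr}(G_{ca}G_{ab}).\tag{5}$$
All of this is preserved by simultaneous conjugation of the $G_{ab}$.

*Proof of Proposition 3.1.* By (4), two $G$'s sharing an index are linked. Suppose $\operatorname{tr}(G_{ab}G_{cd})\to\infty$ along a subsequence, for distinct $a,b,c,d$. Along it, $G_{bc}$ and $G_{da}$ are linked by Lemma 3.3(c). By Lemma 3.3(b), we may assume that $G_{da},G_{ab},G_{bc}$ are bounded.

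The sequences $G_{da}^{-1}$ and $G_{bc}^{-1}$ are bounded and linked to $G_{cd}$. So is $G_{da}G_{ab}G_{bc}$, because $T(ac|bd)$ is bounded. By Lemma 3.3(a), $G_{ab}$ is linked to $G_{cd}$, a contradiction.

Thus all the $G_{ab}$ are pairwise linked, and a common conjugation makes them bounded. Now conjugate $Q$ by the block diagonal matrix with blocks $Q_{ja}/\sqrt{n_a}\in SL_2$ for $a\ne j$, and $I$ at $j$. This preserves self-duality and $Z_Q$. The new blocks are bounded scalars or $\sqrt{n_a}\sqrt{n_b}\,G_{ab}$. After the common conjugation, a subsequence converges. ∎

The next lemma is a consequence of Fricke's trace identity.

**Lemma 3.4.** *Suppose each of the three traces $T$ on $\{j,a,b,c\}$ is bounded or tends to infinity, and not all are bounded. Then exactly one is bounded. If it is $T(jb|ac)$, then $\det(G_{ab}-G_{cb})\to0$.*

*Proof.* Write $G_{ab},G_{bc},G_{ca}$ as $\tau_rI+g_r$ for $r=1,2,3$, with $g_r$ traceless. Put $\langle g,h\rangle=\frac12\operatorname{tr}(gh)$ and
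$$y_1=\langle g_2,g_3\rangle,\qquad y_2=\langle g_3,g_1\rangle,\qquad y_3=\langle g_1,g_2\rangle .$$
By (5), $y_1+y_2+y_3=O(1)$ and $\frac12\operatorname{tr}(g_1g_2g_3)=-\sum\tau_ry_r+O(1)$. The identity $(\frac12\operatorname{tr}g_1g_2g_3)^2=-\det[\langle g_r,g_s\rangle]$ then gives
$$2y_1y_2y_3=\sum_r\langle g_r,g_r\rangle y_r^2-\Big(\sum_r\tau_ry_r+O(1)\Big)^2+O(1).$$

Since the sum of the $y_r$ is bounded, the two largest $|y_r|$ are comparable and tend to infinity. The displayed equation shows that the smallest is bounded.

If $y_3$ is the bounded one, then $y_2/y_1\to-1$. Dividing by $y_1^2$ gives
$$(\tau_1-\tau_2)^2-\langle g_1+g_2,g_1+g_2\rangle\to0 .$$
The left side equals $\det(G_{ab}-G_{cb})$. ∎

We need one more observation. Suppose $\|G_{bc}\|\to\infty$. By tameness, a subsequence of $G_{bc}/\|G_{bc}\|$ tends to a nonzero nilpotent map, which we write as $x\mapsto[v,x]v$. We call $v$ the *direction* of $G_{bc}$. If also $G_{ab}\to A$ and $G_{ac}\to A'$, then dividing (5) by $\|G_{bc}\|$ gives
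$$[Av,A'v]=0,\qquad [v,Av]=[v,A'v].\tag{6}$$

### 3.2. Proof of Proposition 3.2

A pairing of four ordered indices is *separated* $(12|34)$, *crossing* $(13|24)$ or *nested* $(14|23)$. Suppose some $T$ is unbounded. By Lemma 3.4, exactly one of these three types is bounded.

If the crossing type is bounded, take $a<a'<j<c<c'<b$. If the nested type is bounded, take $a<a'<j<b<c<c'$. In both cases, each of $G_{ab},G_{a'b}$ is linked to each of $G_{cb},G_{c'b}$. But $T(jb|aa')$ and $T(jb|cc')$ both tend to infinity. This contradicts Lemma 3.3(c).

So the separated type is the bounded one. Choose $j<k<l$ and a set $X$ of nine indices below $j$. We use $j$ as base index.

By (4) and (N2), the five functions of $i\in X$
$$1,\quad\lim\operatorname{tr}G_{ik},\quad\lim\det G_{ik},\quad\lim\operatorname{tr}G_{il},\quad\lim\det G_{il}\tag{7}$$
are linearly independent on every five-element subset of $X$. Let $\mathcal A$ be the span of the first three. Let $\mathcal B$ be the span of the first and the last two. Then $\mathcal A\cap\mathcal B$ consists of the constants, and a nonzero element of $\mathcal A+\mathcal B$ has at most four zeros.

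**Step 1: one family.** The $G_{ik}$, $i\in X$, are pairwise linked. After conjugation they converge to matrices $A_i$. Lemma 3.4 gives $\det(A_i-A_{i'})=0$.

The differences $A_i-A_{i'}$ thus span a totally isotropic subspace for the quadratic form $\det$ on $M_2(\mathbb C)$. Hence the $A_i$ lie in an affine plane on which $\det$ is an affine function. The affine functions on a plane form a three-dimensional space, and here it contains $1$, $\operatorname{tr}$ and $\det$. It follows that *every linear function of $A_i$ belongs to $\mathcal A$*.

Moreover, *the $A_i$ have no common eigenvector*. Otherwise they would be simultaneously triangular, with diagonals $(\lambda_i,\mu_i)$ satisfying $(\lambda_i-\lambda_{i'})(\mu_i-\mu_{i'})=0$. One diagonal entry would then be a constant $\lambda$. The relation $\lambda^2-\lambda\operatorname{tr}A_i+\det A_i=0$ would contradict the independence of (7).

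The same statements hold, with $\mathcal B$ in place of $\mathcal A$, for any convergent simultaneous conjugate of the $G_{il}$.

**Step 2: both families converge together.** Write $G_{il}=P\tilde G_iP^{-1}$ with $\tilde G_i\to\tilde B_i$. Take the singular value decomposition of $P$ and absorb its unitary factors. We may then assume $P=\operatorname{diag}(\lambda,1)$ with $\lambda\ge1$.

For each $i$, the sequences $G_{ik}$ and $G_{il}$ are linked, since $T(ij|kl)$ is bounded. If $\lambda\to\infty$, this forces $(A_i)_{21}(\tilde B_i)_{12}=0$ for all nine $i$. But by Step 1 each factor has at most four zeros. So $\lambda$ is bounded, and we may assume that $G_{ik}\to A_i$ and $G_{il}\to B_i$ simultaneously.

**Step 3: a normal form.** Since $T(jk|il)\to\infty$, we have $\|G_{kl}\|\to\infty$. Let $v$ be its direction.

By (6), the function $[v,A_iv]=[v,B_iv]$ lies in $\mathcal A\cap\mathcal B$, so it is constant. It is nonzero, because $v$ is not a common eigenvector. The two equations in (6) then give $A_iv=B_iv$.

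The coordinates of this vector also lie in $\mathcal A\cap\mathcal B$. So it is a constant vector $v'$, with $[v,v']\ne0$. In the basis $(v,v')$,
$$A_i=\begin{pmatrix}0&-\det A_i\\1&\operatorname{tr}A_i\end{pmatrix},\qquad B_i=\begin{pmatrix}0&-\det B_i\\1&\operatorname{tr}B_i\end{pmatrix}.$$

**Step 4: the contradiction.** Put $p_i=(\operatorname{tr}A_i,\det A_i)$ and $p_i'=(\operatorname{tr}B_i,\det B_i)$. For distinct $i,i'\in X$ we have $T(ji|ki')\to\infty$, so $\|G_{ii'}\|\to\infty$. Let $u=(u_1,u_2)$ be its direction.

We have $\bar A_iu=(u\cdot p_i,-u_1)$. Applying (6) with $(a,b,c)=(k,i,i')$ shows that both $u_1$ and $u_2$ annihilate the scalar $u\cdot(p_i-p_{i'})$. So $u\cdot(p_i-p_{i'})=0$. Using $l$ in place of $k$ gives $u\cdot(p'_i-p'_{i'})=0$. Hence
$$[p_i-p_{i'},\,p'_i-p'_{i'}]=0\qquad\text{for all }i,i'\in X .$$

Choose $r,s\in X$ with $p_r\ne p_s$, and subtract the equations for $i'=r$ and $i'=s$. We find that $[p_i,p_s'-p_r']+[p_s-p_r,p_i']$ does not depend on $i$. This is a nontrivial linear relation among the functions (7), a contradiction. ∎

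## 4. From the closure to a pure spinor

In §§4–5 we assume, for a contradiction, that β is rational, that $(E,\beta)$ is not classical, and that the hypothesis of Theorem 3 holds.

**Lemma 4.1.** *For every $M\ge4$ there are distinct $x_1,\dots,x_M\in E$ with the following properties.*

**(G1)** *Every $3\times3$ minor of $(w_{ik})$ whose row indices all precede its column indices is nonzero. If $(E,\beta)=(\mathbb C,4)$, the same holds for $7\times7$ minors.*

**(G2)** *Put $\kappa_S(t)=\partial_S\log W_x(t)$. Then no $\kappa_{ab}(t)$ vanishes identically in $t$, and neither does any determinant of the form in (N2) with $l<M$.*

*Proof.* For points $a_1,\dots,a_4$ put $f_r(x)=|x-a_r|^\beta$. We claim that the points can be chosen so that $f_1,f_2,f_3$ are linearly independent, and so are the six products $f_rf_s$ with $r<s$. In the first two cases below, we take real $a_1<\dots<a_4$ and prove independence on $(-\infty,a_1)$.

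- *β is not an integer.* Continuation around $a_r$ multiplies $f_r$ by $e^{2\pi i\beta}\neq1$ and fixes the other functions. Products over distinct subsets have distinct characters.

- *β ≥ 3 is an integer.* The polynomials $f_r=(a_r-x)^\beta$, $r\le3$, are independent by Vandermonde. Their three pairwise products are independent, by evaluation at $a_1,a_2,a_3$. Choose $a_4$ where the Wronskian of these products is nonzero. A combination of these products that is divisible by $f_4$ vanishes to order at least 3 at $a_4$, so it is zero. The claim follows.

- *$E=\mathbb C$ and β = 1.* The $f_r$ are square roots of pairwise coprime, nonconstant, squarefree polynomials in two real variables. Products over distinct subsets are therefore independent.

Now work on the connected space of increasing tuples if $E=\mathbb R$, or of distinct tuples if $E=\mathbb C$. Each requirement will follow from the nonvanishing of a real-analytic function of $x$. So it suffices to satisfy the requirements one at a time.

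Independence of $f_1,f_2,f_3$ gives the $3\times3$ minors. The functions $z\mapsto|z-a|^4$ on $\mathbb C$ span a space of dimension 9, which gives the $7\times7$ minors.

Write $W=W_x$. The numerator $W\partial_{ab}W-\partial_aW\partial_bW$ of $\kappa_{ab}$ is negative when $t$ is the indicator of two other indices.

For the determinant, let $t$ be the indicator of $Y=\{j,k,l,M\}$, and place these four points at $a_1,\dots,a_4$. For $i\notin Y$,
$$\Phi:=\partial_iW=\sum_{\{a,b\}\subset Y}t_at_b\,e_{ab}(x_i),\qquad e_{ab}(x)=w_{ab}|x-x_a|^\beta|x-x_b|^\beta .$$
At this $t$, the functions $\partial_{jk}\Phi,\partial_{jl}\Phi,\partial_j\Phi$ span $e_{jk},e_{jl},e_{jM}$. Modulo these, $\partial_k\Phi$, $\partial_l\Phi$ and $\Phi$ equal
$$e_{kl}+e_{kM},\qquad e_{kl}+e_{lM},\qquad e_{kl}+e_{kM}+e_{lM}.$$
So these six functions of $x_i$ are independent.

Since $\kappa_{iS}=\partial_S(\Phi/W)$, the Leibniz rule relates them triangularly to $\kappa_i,\kappa_{ij},\kappa_{ik},\kappa_{il},\kappa_{ijk},\kappa_{ijl}$. The last five are therefore independent functions of $x_i$, and the determinant is nonzero for suitable $x_{i_1},\dots,x_{i_5}$. ∎

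Let $V=V_1\oplus\dots\oplus V_n$, where $V_i=\mathbb C^2$ has basis $e_i,f_i$. For $\psi\in\bigwedge V^*$ and $S=\{i,\dots,k\}$, put $\psi_S=\psi(e_i,f_i,\dots,e_k,f_k)$. This is unchanged by unimodular changes of basis in the $V_i$.

We use the following standard fact [Ch, Ch. III]. The forms
$$c\,\phi_1\wedge\dots\wedge\phi_m\wedge e^{\Omega},\qquad c\in\mathbb C,\quad m\text{ even},\quad\phi_r\in V^*,\quad\Omega\in\textstyle\bigwedge^2V^*,\tag{8}$$
make up a closed set, the cone of *even pure spinors*.

**Proposition 4.2.** *For every $n\ge12$ there are $x_1,\dots,x_n$ satisfying (G1) and an even pure spinor $\psi$ such that*
$$\psi_{\{i,j,k\}}=w_{ij}w_{jk}w_{ik},\qquad\psi_S=0\quad\text{for }|S|\ne3.\tag{9}$$

*Proof.* Take $M$ large in terms of $n$, and take $x$ from Lemma 4.1. Choose a sequence $cZ_L\to W_x$.

Let $T_t(ab|cd)$ be the traces formed from $L^t$. The functions $(cZ_L(t))^8\,T_t(ab|cd)$ are polynomials in $t$ of bounded degree. Along a subsequence, each of them either is bounded, or has norm tending to infinity and converges after normalization to a nonzero polynomial.

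Choose $t^*$ at which $W_x$, these normalized limits, and the functions in (G2) are all nonzero. Then $T_{t^*}(ab|cd)$ is bounded in the first case and tends to infinity in the second.

By Ramsey's theorem, there is an $n$-element set $J\subset\{1,\dots,M-1\}$ on which the alternative depends only on relative order. By (2), the restriction of $L^{t^*}$ to $J$ satisfies the hypotheses of Proposition 3.2. Hence all the polynomials with indices in $J$ are bounded. It follows that $T_t(ab|cd)$ is bounded for $a,b,c,d\in J$ and for *every* $t$ with $W_x(t)\ne0$.

Let $W$ be the cubic of the subconfiguration $x_J$. Choose $t$ supported on $J$, with $W(t)\ne0$ and $\kappa_{ab}(t)\ne0$ for distinct $a,b\in J$. Proposition 3.1, applied to the restriction of $L^t$ to $J$, gives a self-dual matrix $Q$ with
$$Z_Q(s)=W(t+s)/W(t).$$

For $Z_Q(s)\neq0$, regard $\mathbb JQ^s$ as a two-form and put
$$\psi^s=W(t)\,Z_Q(s)\exp(\mathbb JQ^s).$$
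By (2), the numbers $\psi^s_S$ are the coefficients of $r\mapsto W(t+s+r)$.

The square of any coordinate of $\psi^s$ is $W(t)^2\det(1+sQ)$ times a minor of $\mathbb JQ(1+sQ)^{-1}$. Up to sign, this is $W(t)^2$ times a maximal minor of the stacked matrix $\binom{\mathbb JQ}{1+sQ}$. So $\psi^s$ stays bounded as $s\to-t$. Any limit point is an even pure spinor satisfying (9). ∎

## 5. Orders of vanishing determine β

Let $D\subset\mathbb C$ be a domain, and let $H\not\equiv0$ be holomorphic on $D\times D$. Write $\operatorname{ord}H$ for its order of vanishing along the diagonal. This order is additive under products. It is even if $H$ is symmetric and odd if $H$ is antisymmetric. Also,
$$H(s,s')=\sum_{\nu=1}^rF_\nu(s)G_\nu(s')\quad\Longrightarrow\quad\operatorname{ord}H\le r-1.\tag{10}$$
To see this, take the $F_\nu$ independent. If $\operatorname{ord}H\ge r$, their Wronskian matrix annihilates $(G_\nu(s))_\nu$, so every $G_\nu$ vanishes.

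The next lemma turns arbitrary finite data into holomorphic data.

**Lemma 5.1.** *Let β be rational, and let $P,R$ be polynomials on $\mathbb C^d\times\mathbb C^d$. Suppose that for arbitrarily large $n$ there are $x_1,\dots,x_n\in\mathbb C$ and $\theta_1,\dots,\theta_n\in\mathbb C^d$ with*
$$|x_i-x_k|^\beta P(\theta_i,\theta_k)=R(\theta_i,\theta_k)\ne0\qquad(i<k).$$
*Then there is a holomorphic map $\theta:D\to\mathbb C^d$ such that the pullbacks $P_\theta,R_\theta$ to $D\times D$ are not identically zero, and*
$$\beta=\operatorname{ord}R_\theta-\operatorname{ord}P_\theta .$$

*Proof.* Write $\beta=p/q$. Treat $x_i$ and its complex conjugate as independent coordinates $z_i,\zeta_i$, and put $\xi_i=(z_i,\zeta_i,\theta_i)$. Every pair $(\xi_i,\xi_k)$ with $i<k$ satisfies
$$(z-z')^p(\zeta-\zeta')^pP^{2q}=R^{2q},\qquad R\ne0.\tag{11}$$

There is an infinite sequence $(\xi_i)$ with the same property, by Lang's Nullstellensatz [La]. Indeed, adjoin variables inverting the $R(\theta_i,\theta_k)$. The equations then generate a proper ideal in a polynomial ring with countably many variables. The residue field at a maximal ideal containing it has countable dimension over $\mathbb C$, so it equals $\mathbb C$.

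Pass to an infinite subsequence whose Zariski closure $Y$ is minimal. Then $Y$ is irreducible, and every tail of the sequence is dense in $Y$. Fixing $i$ and varying $k$, and then varying $i$, shows that the equation in (11) holds on $Y\times Y$. Moreover, $R$ does not vanish identically there.

A coordinate ball in the smooth locus of $Y$ is Zariski dense. So it contains two points at whose pair $R\ne0$. Restrict to the complex line through them in that ball. This gives holomorphic functions $z,\zeta,\theta$ on a domain $D$, with $R_\theta\not\equiv0$.

By (11), $P_\theta\not\equiv0$, and $z,\zeta$ are nonconstant. So $z(s)-z(s')$ and $\zeta(s)-\zeta(s')$ both have order 1. Taking orders in (11) gives $2p+2q\operatorname{ord}P_\theta=2q\operatorname{ord}R_\theta$. ∎

### Proof of Theorem 3

For each $n$, write the spinor of Proposition 4.2 in the form (8). Since $\psi_\emptyset=0$ and $\psi_{\{i,j,k\}}\ne0$, we have $m\in\{2,4,6\}$, and we may take $c=1$. One value of $m$ occurs for arbitrarily large $n$.

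Let $\phi=(\phi_1,\dots,\phi_m):V\to\mathbb C^m$ and $U_i=\phi(V_i)$. By (9), *any three of the $U_i$ span $\mathbb C^m$*.

**Case $m=2$.** Since $\psi_{\{i\}}=0$, each $U_i$ has dimension at most 1. At most two are zero, and each line occurs at most twice. So some three $U_i,U_j,U_k$ are distinct lines.

Choose unimodular bases with $\phi(f_i)=\phi(f_j)=\phi(f_k)=0$. The vanishing of $\psi_S$ for $|S|=2$ says that $\Omega$ vanishes on each pair of these $f$'s. Every term of $\psi_{\{i,j,k\}}$ either applies $\phi$ to an $f$ or applies $\Omega$ to two $f$'s. So $\psi_{\{i,j,k\}}=0$, a contradiction.

**Case $m=6$.** Every $U_i$ has dimension 2. For $i>1$, let $\theta_i$ be the image of $\phi(e_i)\wedge\phi(f_i)/w_{1i}$ in $\bigwedge^2(\mathbb C^6/U_1)\cong\mathbb C^6$. The wedge product is a nondegenerate symmetric form on this space. In an orthonormal basis, (9) gives
$$w_{ik}=\theta_i\cdot\theta_k\qquad(1<i<k).$$
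By Lemma 5.1 and (10), β is even and at most 5. So $\beta\in\{2,4\}$. The only nonclassical possibility is $(\mathbb C,4)$, and the $7\times7$ minors in (G1) exclude it.

**Case $m=4$.** At most two $U_i$ have dimension less than 2; discard them. The remaining planes meet pairwise, because $\psi_{\{i,k\}}=0$. No three lie in a hyperplane. So they are distinct, and any third plane contains the line in which two given planes meet. Thus they all contain a common nonzero vector $v$.

Choose unimodular bases with $\phi(f_i)=v$. Let $u_i$ be the image of $\phi(e_i)$ in $\mathbb C^4/\mathbb Cv\cong\mathbb C^3$. Put $[ijk]=\det(u_i,u_j,u_k)$ and $\Omega_{ik}=\Omega(f_i,f_k)$.

In a nonzero term of $\psi_{\{i,j,k\}}$, the map $\phi$ receives all three $e$'s and exactly one $f$. With the determinant suitably normalized, (9) becomes
$$w_{ij}w_{jk}w_{ik}=[ijk]\,c_{ijk},\qquad c_{ijk}=\Omega_{ij}+\Omega_{jk}+\Omega_{ki}.\tag{12}$$
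In particular, all $[ijk]$ are nonzero. Note also that
$$c_{aik}-c_{bik}=c_{abk}-c_{abi}=\alpha_i-\alpha_k,\qquad \alpha_i:=\Omega_{ai}-\Omega_{bi}.\tag{13}$$
Colour each quadruple $a<b<i<k$ according to whether (13) vanishes.

Suppose it vanishes on all quadruples of a seven-element set, with middle element $j$. Then $c_{ijk}$ is independent of $i<j$ and of $k>j$ in that set. For fixed $j$, the bilinear form $[ijk]$ in $(u_i,u_k)$ has rank 2. By (12), the $3\times3$ matrix $(w_{ik})_{i<j<k}$ is singular. This contradicts (G1).

By Ramsey's theorem, there are therefore arbitrarily large sets on which (13) never vanishes. Let $a,b$ be the first two elements of such a set. After applying an element of $SL_3$, we may assume that $u_a,u_b$ are the first two standard basis vectors. For the remaining $i<k$, (12) and (13) give
$$w_{ik}\Big(w_{ai}w_{ak}[bik]-w_{bi}w_{bk}[aik]\Big)=(\alpha_i-\alpha_k)\,[aik]\,[bik]\ne0 .$$

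Apply Lemma 5.1 with $\theta_i=(u_i,\alpha_i,w_{ai},w_{bi})$. Each of the three factors on the right pulls back to a nonzero function of the form $F(s)G(s')-G(s)F(s')$. By (10) and antisymmetry, each has order exactly 1. The bracket on the left is antisymmetric, so its order is odd.

Hence β equals 3 minus a positive odd integer. Since $\beta>0$, we get $\beta=2$, which is classical.

Every case gives a contradiction. This proves Theorem 3, and with it Theorem 1(a) and (b). ∎

## 6. Proof of Theorem 1(c)

By (a) and (b), it remains to exclude $\beta=1,4$ on the line. We use the factorization of Rayleigh differences, as in Al Ahmadieh and Vinzant [AV].

For $Z=c\det(1+tK)$ and $a\ne b$, differentiating $\log Z$ gives
$$\partial_aZ\,\partial_bZ-Z\,\partial_{ab}Z=F_{ab}F_{ba},\qquad F=Z\cdot K(1+tK)^{-1}.$$
The entries of $F$ are multiaffine polynomials, by Cramer's rule. Being a product of two multiaffine polynomials is a closed condition, as one sees by giving the two factors equal norms. By Lemma 2.1, the same factorization property holds for $Z=W_x$.

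Set $t_a=t_b=0$, and take the coefficient of $t_j^2$ for a third index $j$. Put $\tau_i=w_{ji}t_i$, with $i$ ranging over the remaining indices. We find that
$$\Big(\sum_iw_{ai}\tau_i\Big)\Big(\sum_iw_{bi}\tau_i\Big)-w_{ab}\sum_{i<k}w_{ik}\tau_i\tau_k$$
is a product of two multiaffine polynomials. This quadratic form is not multiaffine, so both factors are linear forms. Hence the matrix $(w_{ik})$ on the remaining indices has rank at most 4.

But on the points $1,\dots,5$, both matrices $(|i-k|)$ and $((i-k)^4)$ are nonsingular. This excludes β = 1 and β = 4. ∎

## 7. Proof of Theorem 2

For a finite log-gas, integrating out $N-k$ particles gives (1). The function $h_k$ is positive for $k\le N$ and zero for $k>N$. It is continuous by dominated convergence, since $|\Delta(x)|\le\prod_i(1+|x_i|)^{N-1}$. This proves (i).

For Sine$_\beta$, [AN, Theorem 1.8] states that $\rho_k/|\Delta|^\beta$ is continuous and strictly positive for all $k$. The remaining cases follow from the next proposition. In the plane, its proof is a familiar mean-value argument; compare [Th].

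**Proposition 7.1.** *Let $\Xi_N$ be $N$-particle log-gases with weights $\omega_N(x)=\exp(-a_N|x|^2+b_N\operatorname{Re}x)$, where $a_N>0$ is bounded and $b_N\in\mathbb R$. Assume that the following variables have all moments bounded uniformly in $N$:*

- *$\Xi_N(B)$ for each ball $B$, if $E=\mathbb C$;*
- *$S(\Xi_N):=\sum_{y\in\Xi_N}(1+y^2)^{-1}$, if $E=\mathbb R$.*

*Then every subsequential limit that has at least three points with positive probability has repulsion exponent β.*

*Proof.* Fix $k$ and a ball $B\subset E$. Let $B'$ be its 2-neighbourhood in $E$. Constants $C$ below do not depend on $N$ or on $Y$.

For a configuration $Y$ of $N-k$ points, put
$$F(z)=e^{b_Nz/\beta}\prod_{y\in Y}(z-y),\qquad g_Y(x)=e^{-a_N|x|^2}|F(x)|^\beta .$$
Then $\rho_k^N=|\Delta|^\beta h_k^N$, where
$$h^N_k(x)=\int\prod_{i=1}^kg_Y(x_i)\,m(dY)\tag{14}$$
and $m(dY)$ is a constant multiple of $|\Delta(Y)|^\beta\prod_{y\in Y}\omega_N(y)\,dY$.

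Put $\delta=1$ if $E=\mathbb C$, and $\delta=(2+S(Y))^{-2}$ if $E=\mathbb R$. We claim that for every complex $z$ within $\delta$ of $B$, there is a probability measure $\mu$ on $B'$, with density at most $C/\delta$, such that
$$\log|F(z)|\le C+\int\log|F|\,d\mu .\tag{15}$$

In the plane this is subharmonicity, with $\mu$ uniform on the unit disc about $z$.

On the line, put $x=\operatorname{Re}z$, so that $|F(z)|\le|F(x+i\delta)|$. Let $\mu$ be the law of $x+s$, where $s$ is Cauchy of scale $\delta$, conditioned on $|s|\le1$. By symmetry, the exponential factor of $F$ contributes nothing to $\int\log|F|\,d\mu-\log|F(x+i\delta)|$. A root at $x+u$ contributes the conditional mean of
$$\ell(s)=\tfrac12\log\frac{|u^2-s^2|}{u^2+\delta^2}.$$

- If $|u|\ge2$, then $\ell(s)\ge-C(s^2+\delta^2)/u^2$ for $|s|\le1$. The contribution is at least $-C\delta/u^2$.
- If $|u|\le2$, we use that the unconditioned Cauchy mean of $\ell$ is zero. The region $|s|>1$ contributes at most $C\delta\log(1/\delta)$ to that mean. So the conditional mean is at least $-C\delta\log(1/\delta)$.

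The sum over all roots is at least $-C\sqrt\delta\,S(Y)\ge-C$. This proves (15).

The density bound gives $\iint\log|s-s'|\,d\mu\,d\mu\ge\log\delta-C$. Jensen's inequality for $\mu^{\otimes k}$ and (15) then yield
$$|F(z)|^{k\beta}\le C\delta^{-C}I(Y),\qquad I(Y):=\int_{(B')^k}|\Delta(x)|^\beta\prod_ig_Y(x_i)\,dx .$$
By Cauchy's estimate for $F'$, we get $\|g_Y\|_{C^{0,\alpha}(B)}^k\le C\delta^{-C}I(Y)$, where $\alpha=\min(1,\beta)$.

Now $\int\delta^{-C}I(Y)\,m(dY)$ is at most $\mathbb E[\Xi_N(B')^k]$ in the plane. On the line it is at most $\mathbb E[\Xi_N(B')^k(2+S(\Xi_N))^{2C}]$. Both are bounded by hypothesis. So the $h^N_k$ are bounded in $C^{0,\alpha}(B^k)$.

Along a further subsequence, every $h_k^N$ converges locally uniformly to a continuous function $h_k$. The factorial moment measures converge by uniform integrability. So the limit process has $\rho_k=|\Delta|^\beta h_k$.

Finally, Hölder's inequality in (14) gives, in the limit,
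$$h_3(x_1,x_2,x_3)^3\le\prod_{i=1}^3h_3(x_i,x_i,x_i).$$
Since $\rho_3\not\equiv0$, we have $h_3(x_0,x_0,x_0)>0$ for some $x_0$. ∎

**The Airy$_\beta$ process.** Take the log-gas with weight $e^{-\beta N\lambda^2/4}$. Rescale by $\lambda=2+\eta x$, where $\eta=N^{-2/3}$. The rescaled gases converge to Airy$_\beta$, which has infinitely many points [RRV].

Let $s_N$ and $m_{\rm sc}$ be the Stieltjes transforms of the empirical measure and of the semicircle law. Then
$$S(\Xi_N)=N\eta\operatorname{Im}s_N(2+i\eta).$$
By [BMP, Theorem 1.1 and Remark 1.3], $\mathbb E|s_N-m_{\rm sc}|^q\le C_q(N\eta)^{-q}$ at $2+i\eta$, for all $q\ge1$ and all large $N$. Also $\operatorname{Im}m_{\rm sc}(2+i\eta)=O(\sqrt\eta)$. So $S(\Xi_N)$ has bounded moments, and Proposition 7.1 applies.

**The planar gas.** Let $D_R$ be the difference between the number of points in a centred square of side $R$ and the background mass of that square, which is of order $R^2$. For $R\ge R_0(\beta)$ and all large $N$, [AS, Theorem 1] gives
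$$\mathbb E\exp(cD_R^2/R^2)\le C,$$
with $c,C>0$ depending only on β. So the local counts have bounded moments, and every limit has infinitely many points. Proposition 7.1 applies, which completes the proof of Theorem 2. ∎
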